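# The possible growth and displacement exponents of loop-erased random walk on fractal graphs

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine, apart from its two endpoints, the range of the growth exponent of loop-erased random walk on graphs with volume exponent $\alpha$ and sub-Gaussian heat kernel bounds with walk dimension $w$. If $\alpha\ge 2w$, the exponent is $w$. If $\alpha<2w$, it lies between $\max(1,\alpha-w)$ and the Flory value $(\alpha+w)/3$, and every value strictly in between occurs. Moreover, all values in any compact subinterval are realized on a single graph by bounded changes of its conductances. We also obtain almost sure bounds on the displacement.

*MSC2020 Subject Classifications:* 60J10, 05C81, 28A80, 82B41

## 1 Introduction

Loop-erased random walk (LERW) is the simple path that remains when the cycles of a random walk are removed as they appear. It has growth exponent $\beta$ if it makes about $r^\beta$ steps in a ball of radius $r$. On $\mathbb Z^2$ we have $\beta=5/4$ [12], and on $\mathbb Z^3$ the exponent exists [21] but its value is unknown. On the Sierpiński gasket, Hattori [10] constructed the infinite LERW and proved that its displacement exponent is $1/\beta$, with $\beta=\log_2\frac{20+\sqrt{205}}{15}$. Here we ask which exponents can occur on fractal graphs in general, and prove Theorems 1–3 below.

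We consider infinite connected graphs of bounded degree, possibly with multiple edges, whose conductances are bounded above and below. Such a network satisfies $\mathrm{HK}(\alpha,w)$ if, for $k\ge\max(1,d(x,y))$, the sum of transition probabilities $p_k(x,y)+p_{k+1}(x,y)$ has upper and lower bounds of the form
$$C k^{-\alpha/w}\exp\big(-c\,(d(x,y)^w/k)^{1/(w-1)}\big).$$
Examples are $\mathbb Z^d$ and the Sierpiński gasket and carpet graphs. The possible pairs are exactly those with $2\le w\le\alpha+1$ [2]. Put
$$\beta_-=\max\{1,\min(\alpha-w,\,w)\},\qquad \beta_+=\min\Big\{w,\frac{\alpha+w}{3}\Big\}.$$
For a finite set $U$, let $\gamma_U$ be the loop erasure of the walk stopped on leaving $U$.

**Theorem 1.** *Assume $\mathrm{HK}(\alpha,w)$. There are $c,C>0$ such that, for every starting point $a$, every $r\ge2$ and every finite $U\supset B(a,2r)$,*
$$c\,r^{\beta_-}(\log r)^{-1}\le E|\gamma_U\cap B(a,r)|\le C\,r^{\beta_+}(\log r)^2 .$$
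*The logarithm on the left can be dropped unless $\alpha=2w$, and the one on the right unless $\alpha=w$.*

So LERW has the same exponent $w$ as the random walk precisely when the spectral dimension $2\alpha/w$ is at least four. Our main result says that below four nothing more can be said.

**Theorem 2.** *Let $2\le w\le \alpha+1$, $1<\alpha<2w$ and $0<\varepsilon<(\beta_+-\beta_-)/2$. There are a graph $G$, a vertex $o$ and $t_*>0$ with the following property. For every $\beta\in[\beta_-+\varepsilon,\beta_+-\varepsilon]$ there are conductances in $[t_*,1]$ on $G$ such that $\mathrm{HK}(\alpha,w)$ holds, the paths $\gamma_U$ from $o$ converge in law to an infinite path $\gamma$ as $U\uparrow G$, and*
$$c\,r^\beta\le E|\gamma\cap B(o,r)|\le C\,r^\beta,\qquad r\ge1 .$$

For an infinite path $\gamma$, let $D(k)=\max_{i\le k}d(\gamma(0),\gamma(i))$.

**Theorem 3.** *(1) Under $\mathrm{HK}(\alpha,w)$, every subsequential limit in law of $\gamma_U$ satisfies*
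$$\liminf_{k\to\infty}\frac{\log D(k)}{\log k}\ge\max\Big\{\frac1w,\frac{3}{\alpha+w}\Big\}\quad a.s.$$
*(2) The conductances in Theorem 2 can be chosen so that also*
$$\frac1\beta\le\liminf_{k\to\infty}\frac{\log D(k)}{\log k}\le\limsup_{k\to\infty}\frac{\log D(k)}{\log k}\le\frac1{\beta-\varepsilon}\quad a.s.$$

Heat kernel bounds are stable under bounded changes of conductances [3]. By Theorem 2 the LERW exponent is not, so it is not a rough isometry invariant. With the parameters of the gasket, every value in $(1,1.302\ldots)$ occurs, the gasket itself giving $1.194$ to three decimals. With those of $\mathbb Z^2$, every value in $(1,4/3)$ occurs.

With Gaussian bounds and cubic volume growth the range is $(1,5/3)$. Thus Lawler's classical bounds for $\mathbb Z^3$ [14, 15] are the best possible in this class. Cai's recent bound $\beta\ge3/2$ on $\mathbb Z^3$ (see the account in [5]) does not extend to it. By contrast, Cai, Croydon, Li and Shiraishi [5] prove that the scaling limit is universal among networks in $\mathbb R^3$ with short edges and an asymptotically Newtonian Green function. Scaling limits on resistance spaces were obtained by Cao [6]. We do not decide whether $\beta_\pm$ are attained when $\beta_-<\beta_+$, or whether the exponent is unstable on $\mathbb Z^3$ itself.

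The number $3/(\alpha+w)$ is the Flory approximation proposed in [19] for self-avoiding walk on fractals. Our upper bound adapts Lawler's third moment argument [14] so that it needs no translation invariance. The lower bound uses the method of Lyons, Peres and Schramm [17]. For networks above the critical dimension, see also [11].

Most of the work concerns Theorem 2. The graphs are built by edge replacement, in the spirit of [13, 2, 18, 1]. They are in general infinitely ramified, so there is no exact recursion like the one in [10]. Our main tool is the notion of a *plug*, a connected part of the spanning tree that blocks a whole cross-section of the graph. Plugs take over the role of the cut points of the gasket. They are related to Schramm's finiteness arguments [20], and we find them by merging components layer by layer, an idea familiar from percolation [4].

Section 2 collects known facts, and Section 3 proves two estimates valid on general networks. Section 4 constructs the graphs, and Section 5 produces the plugs. The infinite walk is defined in Section 6. The theorems are proved in Section 7.

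## 2 Random walk and spanning trees on networks

### 2.1 Heat kernel bounds

Put $\zeta=\alpha-w$. Let $c_e$ be the conductance of an edge $e$, and $c(x)$ the total conductance at $x$. For a subgraph $W$, let $\mathcal E_W(f)=\sum_{e=xy\in W}c_e(f(x)-f(y))^2$. Let $g_U(x,y)$ be the expected number of visits to $y$ before leaving $U$, divided by $c(y)$. We omit $U$ when it is the whole graph.

Condition $\mathrm{HK}(\alpha,w)$ has the following standard consequences [8, 9, 3]. For $B=B(x,r)$, $r\ge 1$, and $f_B$ the mean of $f$ on $B$,
$$|B|\asymp r^\alpha,\qquad \sum_B(f-f_B)^2\le Cr^w\mathcal E_B(f).\tag{2.1}$$
The effective conductance between $B(x,r)$ and $B(x,2r)^c$ is at most $Cr^\zeta$. If $\zeta>0$, then $g(x,y)\asymp(1+d(x,y))^{-\zeta}$.

Conversely, Barlow and Bass [3] show that $\mathrm{HK}(\alpha,w)$ follows from (2.1) and the following cutoff condition, for some $\theta>0$. For every $x_0$ and $R\ge1$ there is a function $\varphi$, equal to $1$ on $B(x_0,R/2)$ and to $0$ off $B(x_0,R)$, such that $|\varphi(x)-\varphi(y)|\le C(d(x,y)/R)^\theta$ and, for all $z$, $f$ and $1\le s\le R$,
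$$\sum_{x\in B(z,s)}f(x)^2\sum_{e=xy}c_e(\varphi(x)-\varphi(y))^2\le C\Big(\frac sR\Big)^{2\theta}\Big(\mathcal E_{B(z,2s)}(f)+s^{-w}\sum_{B(z,2s)}f^2\Big).\tag{2.2}$$
By the usual Whitney covering argument, it suffices to prove (2.1) with the energy taken over $B(x,Cr)$.

### 2.2 Spanning trees

On a finite connected network, $T$ denotes the random spanning tree with law proportional to $\prod_{e\in T}c_e$. When vertices are identified, we still regard $T$ as a set of edges of the original graph. Two vertices are *joined in $W$* if a path of $T\cap W$ connects them without using an identification. To *wire* a set is to identify all its vertices to a root $\partial$. Facts (T1)–(T4) are standard; see [16].

**(T1)** Wilson's algorithm generates $T$ by successive loop-erased walks, started in any order. In particular, when $U^c$ is wired, $\gamma_U$ has the law of the path in $T$ from $a$ to $\partial$.

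**(T2)** Given $T\cap W$, the rest of $T$ is the spanning tree of the network in which $T\cap W$ is contracted and the other edges of $W$ are deleted.

**(T3)** If $T'$ is the spanning tree after some vertices are identified, there is a coupling with $T'\subset T$. This follows from the Feder–Mihail theorem.

**(T4)** The effective resistance $R(a,b)$ is the total weight of spanning trees with $a,b$ identified, divided by the total weight of spanning trees. Consequently, suppose that each edge of a graph is replaced by a two-terminal network. Then the edges whose networks are crossed by $T$ form the random spanning tree of that graph, each edge having the effective resistance of its network. In particular, of two networks in parallel with resistances $R$ and $R'$, the first fails to be crossed with probability $R/(R+R')$.

**(T5)** [17, Lemma 1.2 and the remark following it] Let $X,X'$ be independent walks, killed at $\partial$, with any starting points. Then $X'$ meets the loop erasure $\mathrm{LE}(X)$ with probability at least $2^{-8}P[X'\text{ meets }X]$.

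## 3 Loop erasure and escape probabilities

Consider a finite network with root $\partial$. For $x\in\Gamma\not\ni\partial$, put
$$\xi_\Gamma(x)=c(x)P_x[\text{the walk reaches }\partial\text{ before returning to }\Gamma].$$
Let $\gamma_x$ be the path in $T$ from $x$ to $\partial$, with $\partial$ omitted, and let $\xi_x=\xi_{\gamma_x}(x)$. Write $\mathrm{Cap}(S)$ for the effective conductance between $S$ and $\partial$.

**Proposition 4.** *For every set $S\not\ni\partial$, we have $\sum_{x\in S}E[\xi_x^3]/c(x)\le \mathrm{Cap}(S)^2$.*

*Proof.* Let $\mu=\sum_{e=\partial a}c_eP_a$, a measure on walks killed at $\partial$. By time reversal, the walks that first visit $\Gamma$ at $x$ have mass $\xi_\Gamma(x)$. Hence the walks that meet $S$ have mass $\mathrm{Cap}(S)$.

Let $\eta$ be a possible value of $\gamma_x$. By (T1), the walks $X$ such that $\mathrm{LE}(X)$ passes through $x$ and continues as $\eta$ have mass $P[\gamma_x=\eta]\,\xi_\eta(x)$. The walks $X'$ that visit $\eta$ exactly once, and do so at $x$, have mass $\xi_\eta(x)^2/c(x)$. Summing over $\eta$, we see that $E[\xi_x^3]/c(x)$ is the $\mu\otimes\mu$-mass of a set of pairs for which $x$ is the last vertex of $\mathrm{LE}(X)$ lying on $X'$. These sets are disjoint for different $x$, and for $x\in S$ both walks meet $S$. $\square$

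**Remark.** Take a reversible chain on $n$ states, started from its stationary law $\pi$ and killed with probability $1/t$ at each step. With $c(x)=\pi(x)$, the proposition gives $\sum_xP[x\in\mathrm{LE}]^3/\pi(x)\le t$. By Hölder's inequality, $E|\mathrm{LE}|\le(nt)^{1/3}$ for every such chain.

Now assume $\mathrm{HK}(\alpha,w)$. For an oriented edge $e=(x,y)$, let $\psi_s(e)$ be the probability that $x$ and $y$ are not joined in $B(x,s)$ when $B(x,s)^c$ is wired. By (T3), it decreases in $s$.

Let $s\ge4$ and $S=B(z,s/4)$, and wire $B(z,s/2)^c$. By (T1) and (T3), $E\xi_x\ge\sum_{e=(x,y)}c_e\psi_s(e)$ for $x\in S$. Proposition 4 and Hölder's inequality give
$$\sum_{e=(x,y),\ x\in S}\psi_s(e)\le C|S|^{2/3}\mathrm{Cap}(S)^{2/3}\le Cs^{2(\alpha+\zeta)/3}.\tag{3.1}$$

**Proposition 5.** *There is an integer $L_0\ge2$ with the following property. Let $e=(x,y)$, let $s\ge2$ be an integer, and suppose that $d(a,x)\ge2L_0s$ and $B(x,L_0s)\subset U$. Then the path from $a$ satisfies*
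$$P[\gamma_U\text{ traverses }e]\le Cs^{-\zeta}\psi_s(e),$$
*with an additional factor $(\log s)^2$ if $\zeta=0$.*

*Proof.* Wire $U^c$, and suppose first that $\zeta>0$. By (T1), the probability equals $c_eE[g_{U\setminus\gamma_y}(a,x)]$. Let $u(z)$ be the probability that a walk from $z$ first meets $\gamma_y\cup U^c$ outside $B(x,s)$. By the Green function bounds, we can choose $L_0$ so that a walk started at distance $L_0s$ from $x$ never visits $B(x,s)$ with probability at least $1/2$. Then
$$g_{U\setminus\gamma_y}(a,z)\le Cs^{-\zeta}u(z)$$
holds at that distance, and it holds trivially on $\gamma_y$. By the maximum principle it holds at $z=x$. If the branch of $x$ meets $\gamma_y\cup U^c$ first outside $B(x,s)$, then $x$ and $y$ are not joined in $B(x,s)$. So $Eu(x)\le\psi_s(e)$ by (T1) and (T3).

Suppose now that $\zeta\le0$. Condition on $T$ outside the edges of $B=B(x,2s)$. What remains is the spanning tree of $B$ with some boundary vertices identified. In it, $\gamma_U$ becomes the path between two boundary classes $a',b'$, which we may assume distinct. Removing $e$ from a tree in which this path uses $e$ gives a spanning tree of the network with $a',b'$ identified, in which $x,y$ are not joined in $B(x,s)$. By (T3) and (T4), the conditional probability is at most $c_eR(a',b')\psi_s(e)$.

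To bound the resistance, let $z$ be at distance $2s$ from $x$. For $2^i\le 2s$, let $B_i$ be the ball of radius $2^i$ whose centre lies at distance $2^i$ from $z$ on a fixed geodesic to $x$. These balls are nested in $B$, and (2.1) gives $|f_{B_i}-f_{B_{i+1}}|\le C2^{-i\zeta/2}\mathcal E_B(f)^{1/2}$. Summing over $i$ bounds $|f(z)-f_B|$. It follows that $R(a',b')\le Cs^{-\zeta}$ if $\zeta<0$, and $R(a',b')\le C(\log s)^2$ if $\zeta=0$. $\square$

## 4 Construction of the graphs

### 4.1 Cells

Fix $\alpha,w,\varepsilon$ as in Theorem 2. Then $-1\le\zeta<w$ and $\beta_-=\max(1,\zeta)$. Let $\ell$ be a sufficiently large even integer, and put
$$\kappa=\ell^\zeta,\qquad b=\lceil\log\ell\rceil,\qquad A=b^5,\qquad\delta=e^{-b^2}.$$
All patterns below have size polynomial in $\ell$, so $\delta$ times any power of their size tends to $0$. In statements about these graphs, $c$, $C$, $O(\cdot)$ and $o(\cdot)$ are uniform in the level and in the parameter $t$ introduced below, and $c,C$ do not depend on $\ell$. The constants in $\lesssim$ and $\asymp$ may also depend on $\ell$.

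Obtain integers $K_n$ and $J_n$ by rounding $\kappa\ell$ and $\ell^{w-1}$. We round up or down according to whether the product so far is too small or too large, so that
$$K_1\cdots K_n\asymp(\kappa\ell)^n,\qquad J_1\cdots J_n\asymp\ell^{(w-1)n}.$$

A **gate** of level $n$ is a copy of $\prod_{j\le n}\{1,\dots,K_j\}$. A **cell** of level $n$ is a finite network with two such gates as its ends. A cell of level $0$ is one edge of conductance $1$. A cell of level $n\ge1$ is specified by a **pattern**, which is a finite graph with distinguished leaves $(\pm,i)$, $i\le K_n$. Each vertex of the pattern is replaced by a gate of level $n-1$, and each edge by a cell of level $n-1$. The gates $(+,i)$ together form one end, and the gates $(-,i)$ the other. There are two kinds of cells.

**Light cells.** Let $L=2\lceil b^3(1+\kappa/\ell)\rceil$. We define a tree $Y_n$ with $J_n$ edges, $L$ of which are called *core edges*. It contains a main path of length $\ell$.

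- If $w=2$, then $Y_n$ is this path, and the core consists of its $L$ central edges. Here $L=o(\ell)$ because $\zeta<2$.
- If $w>2$, attach $L$ pendant edges to the midpoint; they form the core. Also attach there a path of length $J_n-\ell-L$, called the *tail*. This length is positive because $\zeta<w$.

The light pattern consists of $K_n$ copies of $Y_n$, called *sheets*, glued at every endpoint of a core edge. The leaves $(\pm,i)$ are the ends of the $i$-th main path. The path from such a leaf to the nearest glued vertex is a *lead*; its length is at least $\ell/3$. All subcells of a light cell are light.

**Heavy cells.** Put
$$\beta^*=\beta_+-\varepsilon/4,\quad q=\lceil\ell^{(\beta^*-\zeta)/2}\rceil,\quad h=\lceil\kappa q\rceil,\quad\Lambda=(qh)^{10},\quad t_*=\ell/(qh).$$
Since $\beta^*>|\zeta|$, both $q$ and $h$ grow as positive powers of $\ell$. Also $qh\sim\ell^{\beta^*}$, and $qh^2=o(\ell^\alpha)$ because $3\beta^*<\alpha+w$.

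Let $H$ be a regular graph on $400h^2$ vertices whose degree is an absolute constant, and whose transition matrix has all nontrivial eigenvalues in $[-\frac1{10},\frac1{10}]$. Such graphs exist by [7]. Fix $t\in[t_*,1]$. A *block* is built as follows.

- Join each vertex of $H$ to each of two new vertices $v^-,v^+$ by a path of $400h^2\Lambda$ light edges.
- Replace each edge of $H$ by a *link*: $10h\Lambda$ light edges, one heavy edge, and $10h\Lambda$ light edges, in series. In the light cells of a link, all conductances are multiplied by $t$.

A *unit* is a block with a path of $\Lambda$ light edges, called a *connector*, attached at each of $v^\pm$. The heavy pattern consists of $q$ units in series, with $K_n$ leads of $\ell$ light edges attached at each extremity. Light edges are replaced by light cells, and heavy edges by heavy cells with the same $t$.

**The infinite graph.** A *chain* is a series of light cells with the same level and the same conductances. Segment $n\ge0$ consists of the following cells of level $n$, in order: a chain of length $A$, a heavy cell with parameter $t_n$, and $K_{n+1}$ light cells all attached to the far end of the heavy cell. The free ends of these last cells form a gate of level $n+1$, at which segment $n+1$ begins.

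Let $G$ be the union of all segments, $o$ the initial vertex of segment $0$, and $G_{<n}$ the union of the first $n$ segments. A vertex in an end of a cell has degree one in that cell, so $G$ has bounded degree. Only the conductances depend on $\mathbf t=(t_n)$, and they lie in $[t_*,1]$.

### 4.2 The heat kernel

**Proposition 6.** *For every $\mathbf t$, the network $G$ satisfies $\mathrm{HK}(\alpha,w)$.*

*Proof.* **Potentials.** Hold the ends of a cell at potentials $0$ and $1$. Then the potential is constant on every gate inside the cell, and the current is spread evenly over each end. This follows by induction: solve the problem on the pattern, giving each edge the resistance of its subcell, and note that all leads carry the same current by symmetry.

A light cell of level $n$ therefore has resistance $\rho_n=\prod_{j\le n}(\ell/K_j)\asymp\kappa^{-n}$. In a block all vertices of $H$ have the same potential, so links carry no current. A block in a heavy cell of level $n$ thus has resistance $2\Lambda\rho_{n-1}$, and the cell has resistance
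$$2\rho_n+4q\Lambda\rho_{n-1}\le10h\Lambda\rho_n.\tag{4.1}$$
In both patterns, no edge carries more than half of the potential drop. Pairing the gradient of a function $f$ with the unit current shows that the means of $f$ over the two ends of a cell $Q$ of level $n$ differ by $\lesssim(\kappa^{-n}\mathcal E_Q(f))^{1/2}$.

**Geometry.** A light cell of level $n$ has $\prod_{j\le n}K_jJ_j\asymp\ell^{\alpha n}$ edges. A heavy cell also has $\asymp\ell^{\alpha n}$ edges, since its pattern has only $o(\ell^\alpha)$ heavy edges.

The ends of a cell are at distance at least $\ell^n$. In a light cell, the vertices labelled $(1,\dots,1)$ in the two ends are at distance exactly $\ell^n$. In a heavy cell they are at distance $\lesssim\ell^n$, since its pattern can be crossed along light edges. Summing over levels, every cell has diameter $\lesssim\ell^n$.

For $j\ge1$, regard $G_{<j}$ as a cell of level $j$ with only one end. Its subcells are $G_{<j-1}$ and the cells of segment $j-1$. Then $G$ is a union of cells of level $j$, of volume $\asymp\ell^{\alpha j}$ and diameter $\asymp\ell^j$. Boundedly many of them meet at each gate of level $j$, and distinct gates are at least $\ell^j$ apart. This gives $|B(x,r)|\asymp r^\alpha$.

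**The Poincaré inequality.** Write $f(Q)$ for the mean of $f$ over an end of $Q$. If $Q''$ is a subcell of a cell $Q'$ of level $k$, then $|f(Q'')-f(Q')|^2\lesssim\kappa^{-k}\mathcal E_{Q'}(f)$, because patterns are connected and of bounded size. Telescope along the cells containing a given edge. For a cell $Q$ of level $i$ and any measure $m$ on its oriented edges, we obtain
$$\Big(\sum_{e=(x,y)}m(e)\,(f(x)-f(Q))^2\Big)^{1/2}\lesssim\mathcal E_Q(f)^{1/2}\sum_{k\le i}\Big(\kappa^{-k}\max_{Q'\subset Q\text{ of level }k}m(Q')\Big)^{1/2}.\tag{4.2}$$
For counting measure, this gives $\sum_Q(f-f(Q))^2\lesssim\ell^{wi}\mathcal E_Q(f)$. A ball is covered by a connected union of boundedly many cells of comparable diameter, so (2.1) follows.

**Cutoff functions.** We may assume $R$ large. Choose $j$ with $\ell^j\asymp R$ such that cells of level $j$ have diameter at most $R/5$. Let $\varphi=1$ on the gates of level $j$ meeting $B(x_0,3R/4)$, let $\varphi=0$ on the others, and extend harmonically. On a cell of level $k\le j$, its oscillation is at most $2^{k-j}$ and its energy is $\lesssim4^{k-j}\kappa^k$. So $\varphi$ has the required Hölder bound, with $\theta=\log2/\log\ell$.

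Apply (4.2) to the energy measure $m$ of $\varphi$ on a cell $Q$ of level $i\le j$. Together with the Poincaré inequality on $Q$, this gives
$$\sum_{e=(x,y)}m(e)f(x)^2\lesssim4^{i-j}\big(\mathcal E_Q(f)+\kappa^if(Q)^2\big)\lesssim4^{i-j}\Big(\mathcal E_Q(f)+\ell^{-wi}\sum_Qf^2\Big).$$
For large $s$, choose $i\le j$ with $\ell^i\asymp s$ such that the cells of level $i$ meeting $B(z,s)$ lie in $B(z,2s)$. Summing over them proves (2.2). For bounded $s$, (2.2) follows from the Hölder bound. $\square$

## 5 Connectivity of the spanning tree in cells

A light cell has an automorphism exchanging its ends and preserving their labels. Moreover, the automorphisms fixing one end pointwise act transitively on the other. Indeed, the $j$-th coordinate can be changed by permuting the leads at that end in the cells of level $j$ that touch it.

Consequently, replace the edges of a graph by identical light cells, and record the successive cells that the walk crosses. The result is simple random walk on that graph. Each new gate is entered at a uniformly distributed vertex.

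An *excursion* across a cell is a walk from a given vertex of one end to a given vertex of the other, conditioned not to visit the ends in between.

**Lemma 7.** *Two independent excursions across a light cell, with any endpoints and directions, share an edge with probability at least $1/2$.*

*Proof.* We use induction on the level $n$, the case $n=0$ being trivial. Record the subcells crossed by an excursion and project to $Y_n$. We obtain simple random walk conditioned to go from one end of the main path to the other without returning. Given this projection, each traversal of a core edge uses an independent uniform sheet. By symmetry, prescribing the final vertex of the excursion changes none of this.

Fix a core edge, and let $v$ be an endpoint of it on the main path. The effective conductance from $v$ to the two ends is at most $6/\ell$. The loops from $v$ that begin with the chosen edge and avoid both ends have total weight at least $1/2$, in the same normalization. Hence the number of such loops is geometric, and it is less than $k=\lceil\ell/b\rceil$ with probability $O(1/b)$. By Markov's inequality, with probability $1-O(1/b)$ at least $L/2$ core edges are traversed $k$ times or more by both excursions.

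On each of these edges, independently, the two excursions use a common sheet with probability at least $c\min(1,k^2/K_n)$. Our choice of $L$ gives $L\min(1,k^2/K_n)\ge cb$. So with probability at least $9/10$ there are two distinct subcells crossed by both excursions.

For each of these two subcells and each excursion, take the first passage across the subcell. Given their endpoints, these four passages are independent excursions of level $n-1$. The desired probability is therefore at least $\frac9{10}\cdot\frac34>\frac12$. $\square$

Let $W$ be a subnetwork with two ends, such as a chain, a unit or a cell. An estimate for $T\cap W$ holds **uniformly** if it holds in every finite connected network in which $W$ is attached to the rest only at its ends. Identifications among the vertices of the ends are allowed. By (T2), a uniform estimate also holds conditionally on $T$ outside $W$.

A **plug** of a chain $W$ is a connected subgraph of $T\cap W$ that meets every path in $W$ between its two ends.

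**Proposition 8.** *Uniformly, a chain of length $A$ and of any level has a plug with probability at least $1-\delta$.*

*Proof.* At level $0$, any vertex is a plug. Assume the statement at level $n-1$. Put $k=b^2$ and $M=2k+2$. We show that a chain of level $n$ and length $2M$, with both ends wired to $\partial$, has a plug with probability at least $2^{-14}$. Having a plug is an increasing event, so this bound is uniform by (T3). A chain of length $A$ contains $\lfloor b^3/5\rfloor$ edge-disjoint chains of this length, and $(1-2^{-14})^{\lfloor b^3/5\rfloor}\le\delta$.

Denote the gates by $\Sigma_{-M},\dots,\Sigma_M$, and the part between $\Sigma_{-j}$ and $\Sigma_j$ by $W_j$. In the cell between $\Sigma_0$ and $\Sigma_1$, consider the $K_n$ leads at $\Sigma_0$. On each of them, mark one vertex in the gate reached after $A$ subcells.

By induction, except with probability $2K_n\delta$, the chains of length $A$ on both sides of every marked vertex have plugs. The path in $T$ from a marked vertex to $\partial$ meets one of its two plugs. If all marked vertices are joined, we obtain a connected subgraph that blocks every lead, hence a plug. It remains to join the marked vertices.

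*Reduction to two components.* Fix three marked vertices. Condition on $T\cap W_j$, where $1\le j<k$, and suppose that they lie in three different components. Contract and delete as in (T2), and wire everything from $\Sigma_{\pm(j+1)}$ outwards. By (T3), this wiring can only make connections less likely.

Start independent walks from the three components. Two of them have a common side through which each exits with probability at least $1/2$. If both do, each ends with an excursion across the same cell. By Lemma 7, (T5) and (T1), these two components are joined in $W_{j+1}$ with conditional probability at least $2^{-11}$. So the marked vertices lie in at most two components of $T\cap W_k$, except with probability $K_n^3(1-2^{-11})^{k-1}=o(1)$.

*Joining the last two.* Condition on $T\cap W_k$, with only $\Sigma_{\pm M}$ wired. Let $u(z)$ be the probability that the walk from $z$ in the resulting network exits at $\Sigma_M$. By the symmetry of the two adjacent cells, $u$ has a constant value $u_0$ on $\Sigma_{-k-1}$. By the strong Markov property, $u\ge u_0$ on $W_k$.

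By (T1) and (T2), $u_0$ is the conditional probability that the branch of a fixed vertex of $\Sigma_{-k-1}$ ends at $\Sigma_M$. Hence $Eu_0=(M-k-1)/(2M)=1/4$. As above, any two components of $T\cap W_k$ are joined in the chain with conditional probability at least $2^{-9}u_0^2$. The probability of a plug is thus at least $2^{-9}E[u_0^2]-o(1)\ge2^{-13}-o(1)$. $\square$

Call $v^\pm$ and the vertices of $H$ the *branch vertices* of a unit. The *star* of a branch vertex is the union of the first $A$ cells on each path issuing from it.

**Lemma 9.** *Consider a unit of a heavy cell. Uniformly, with probability $1-o(1/q)$, for every branch vertex all vertices of its gate are joined in its star.*

*Proof.* Fix a branch vertex, of degree $\Delta=O(h^2)$. Let $\Sigma_1,\dots,\Sigma_\Delta$ be the outer gates of its star. Identify each $\Sigma_i$ to a point, and wire everything from $\Lambda$ cells away from the branch vertex outwards. Couple the resulting tree so that $T'\subset T$.

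Measured in resistances of a light subcell of conductance one, $R(\Sigma_i,\Sigma_1)\le2A/t_*$ and $R(\Sigma_i,\partial)\ge(\Lambda-A)/\Delta$. The walk from $\Sigma_i$ reaches $\partial$ before $\Sigma_1$ with probability at most $R(\Sigma_i,\Sigma_1)/R(\Sigma_i,\partial)$. By (T1) and Proposition 8, except with probability
$$\frac{2A\Delta^2}{t_*(\Lambda-A)}+\Delta\delta,$$
the paths of $T'$ from all the $\Sigma_i$ to $\Sigma_1$ stay in the star, and each of its $\Delta$ chains has a plug.

These paths split into paths of $T$ from one outer gate to another, and each of those meets both corresponding plugs. So all the plugs are joined in the star. Every vertex of the central gate is joined to a plug, since $T$ connects it to the outside. A union bound over the $O(h^2)$ branch vertices finishes the proof, by the choice of $\Lambda$. $\square$

## 6 Extension to the infinite graph

**Proposition 10.** *As $U\uparrow G$, the path $\gamma_U$ from $o$ converges in law to an infinite path $\gamma$. Let $F_n(\mathbf t)$ be the expected number of edges of $\gamma$ in segment $n$. Then $F_n$ is continuous in the product topology.*

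*Proof.* Let $G'$ consist of $G_{<j}$ and the first cell of segment $j$. Send a unit current through $G'$ between the endpoints of an edge of $G_{<j}$. A walk from any vertex of the far end of the added cell first meets the near end at a uniform vertex. So the potential is constant on the far end. Extended by this constant, it is also the potential in $G$ with $U^c$ wired, for every $U\supset G'$.

By the transfer current theorem [16], the law of $T\cap G_{<j}$ is the same for all such $U$. It depends only on $t_0,\dots,t_{j-1}$, and does so continuously. These laws are consistent, and they define a random subgraph $T$ of $G$.

Suppose that the chain of some segment $m>n$ has a plug. Between its first and last visits to the plug, $\gamma_U$ stays in the plug. Afterwards it cannot return to $G_{<m}$. So its part in $G_{<n+1}$ is that of the tree path from $o$ to the plug, which is determined by $T\cap G_{<m+1}$. By Proposition 8, such an $m\le n+k$ exists with probability at least $1-\delta^k$, for all $\mathbf t$. Letting $k\to\infty$ proves both claims. $\square$

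## 7 Proof of the theorems

**Proof of Theorem 1.** Consider the edges at distance between $R$ and $2R$ from $a$ within $B(a,r)$. Apply Proposition 5 with $s$ a small multiple of $R$, and cover these edges by boundedly many balls of radius $s/4$. By (3.1) and the trivial bound $\psi_s\le1$, their total contribution is at most
$$CR^{-\zeta}\min\{R^\alpha,R^{2(\alpha+\zeta)/3}\}=CR^{\beta_+},$$
times $(\log R)^2$ if $\zeta=0$. Summing over dyadic $R$ gives the upper bound.

The lower bound is trivial if $\zeta\le1$, so let $\zeta>1$ and let $r$ be large. Put $B=B(a,r)$. By the Green function bounds, there is $\eta>0$ such that $g_B\ge cr^{-\zeta}$ on $B(a,2\eta r)^2$. The set $S=B(a,2\eta r)\setminus B(a,\eta r)$ has $\asymp r^\alpha$ vertices. Let $X$ start at $a$, and let $X'$ start independently at a uniform vertex of $B$, both being killed outside $U$.

Let $I$ count the pairs $(i,j)$ with $X_i=X'_j\in S$ and $X[0,i]\subset B$. For each walk, the expected number of counted visits to a vertex of $S$ is $\asymp r^{-\zeta}$. Hence
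$$EI\ge cr^{\alpha-2\zeta},\qquad EI^2\le Cr^{-2\zeta}\sum_{z,z'\in S}g(z,z')^2.$$

Following [17], call a counted pair good if the earliest vertex of $\mathrm{LE}(X[0,i])$ lying on $X'[j,\infty)$ is no later than the earliest one lying on $X[i,\infty)$. Given the pasts, the two futures are exchangeable. So a pair is good with conditional probability at least $1/2$. For a good pair, the former vertex survives in $\gamma_U=\mathrm{LE}(X)$ and lies in $B$. Since $X'$ visits any given vertex of $B$ with probability at most $Cr^{-\zeta}$,
$$Cr^{-\zeta}E|\gamma_U\cap B|\ge P[X'\text{ meets }\gamma_U\cap B]\ge\frac{(EI)^2}{4EI^2}.$$
The right side is at least $c$, $c/\log r$ or $cr^{2w-\alpha}$, according as $\alpha<2w$, $\alpha=2w$ or $\alpha>2w$. This gives the lower bound. $\square$

We now return to the graph $G$ of Section 4.

**Proposition 11 (lower bound on the length).** *There is $c_1>0$ with the following property. Let $Q$ be a heavy cell of level $n$ with parameter $t$, and let $\lambda=c_1qht$. Uniformly, with probability at least $1-\delta$, every path of $T\cap Q$ between the ends of $Q$ has at least $\lambda^n$ edges.*

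*Proof.* We use induction on $n$, the case $n=0$ being trivial. Put $k=\lceil ht\rceil$ and $p=ht/k$. Since $t\ge t_*$, we have $qp\ge\min(q/2,\ell)$.

Fix a unit of $Q$. Identify the gate of each branch vertex to a point, and wire the two ends of the unit together with everything outside it. Couple the resulting tree so that $T'\subset T$. By (T4), $T'$ induces the random spanning tree of a coarse network on the branch vertices and $\partial$.

In units of $\rho_{n-1}$, each edge from $H$ to $v^\pm$ has resistance $400h^2\Lambda$. By (4.1), the links have a common resistance between $20h\Lambda/t$ and $30h\Lambda/t$. The block and the route through $\partial$ both have resistance $2\Lambda$. So the coarse tree path from $v^-$ to $v^+$ goes through the block with probability $1/2$.

Given this, by (T1), its part in $H$ is the loop erasure of a stationary walk $Z$ on $H$ with an independent number $\sigma$ of steps. Here $P[\sigma\ge j]=(1-\vartheta)^j$, and $\vartheta/(1-\vartheta)$ lies between two constant multiples of $1/(ht)$. Therefore $P[k\le\sigma<2k]\ge cp$.

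Given such a $\sigma$, which is at most $2h$, we have for every step $i$
$$P\big[Z[0,i-1]\cap Z[i,\sigma]\ne\emptyset\big]\le\sum_{u=1}^{2h}u\Big(10^{-u}+\frac1{400h^2}\Big)<\frac14 .$$
A step for which this intersection is empty is not erased. By Markov's inequality, with probability at least $1/2$ at least half of the steps survive. So the coarse path uses at least $k/2$ links with probability at least $cp$.

By Lemma 9 and the induction hypothesis, with probability $1-o(1/q)$ every branch gate is joined in its star, and every heavy subcell of the unit has the asserted property. Suppose that all these events occur. Take the connections in the stars along the coarse path, together with the crossings supplied by $T'$. They form a connected subgraph of $T$ containing the gates of $v^-$ and $v^+$. As $T$ has no cycle, every path of $T$ between these gates lies in this subgraph. It must therefore cross the heavy cell of each link of the coarse path.

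Thus, uniformly with probability at least $cp$, every crossing of the unit has at least $\frac k2\lambda^{n-1}$ edges. By uniformity, the number of units with this property dominates a binomial variable with parameters $q$ and $cp$. It is at least $cqp/2$ except with probability $e^{-cqp/8}\le\delta$. A crossing of $Q$ crosses every unit, and $pk=ht$. This completes the induction, with $c_1=c/4$. $\square$

**Proposition 12 (upper bound on the length).** *For all $\mathbf t$ and $n\ge1$,*
$$F_n(\mathbf t)\lesssim n^3\max\{Cb^5\ell^{\beta_-},\,Cqht_n\}^n .$$

*Proof.* Write $t=t_n$, and assume $n$ large. By Propositions 5, 6 and 10, there is $s\asymp\ell^n$ such that
$$F_n\lesssim n^2\kappa^{-n}\sum_{e\text{ in segment }n}\psi_s(e).\tag{7.1}$$
Fix $e=(x,y)$ and wire $B(x,s)^c$. Let $e=Q_0\subset Q_1\subset\dots\subset Q_n$ be the cells containing $e$. They are light up to some level and heavy above it. Choose a constant $j_0\ge2$, depending on $\ell$, such that $Q_{j+2}\subset B(x,s)$ for $j\le n-j_0$.

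Assume first that $\zeta>-1$, so that all $K_j\ge2$. For $j\le n-j_0$ we define a region $W_j$, with $Q_j\subset W_j\subset Q_{j+1}$, and a number $a_j$ in two cases.

(i) The cell $Q_{j+1}$ is light, and $Q_j$ lies on a lead or tail of length $m$, with at least $A$ cells of it on each side. Let $W_j$ consist of $Q_j$ and these $A$ cells on each side. Put $a_j=2(2A+1)/m+2\delta$.

(ii) The cells $Q_j$ and $Q_{j+1}$ are both heavy. Let $W_j$ consist of the block containing $Q_j$ and the adjacent $A$ cells of its two connectors. Put $a_j=t/q+2\delta$.

For all other $j<n$ there is no region, and $a_j=1$.

Call a region *closed* if $T$ crosses it and both its outer chains of length $A$ have plugs. In a closed region the two plugs are joined, and each of $x,y$ is joined to one of them. So $x$ and $y$ are joined in $B(x,s)$.

We claim that, given $T$ on the preceding region $W'\subset Q_j$ (if there is one), $W_j$ fails to be closed with probability at most $a_j$. By Proposition 8, the plugs account for $2\delta$. For the crossing, identify each end of $W_j$ to a point. By (T2)–(T4) and Rayleigh's monotonicity principle, the crossing fails with probability at most $R/(R+R')$. Here $R$ is the resistance across $W_j$ with $W'$ deleted, and $R'$ is the resistance between its ends outside $W_j$.

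In case (i), $W'$ lies in one sheet of $Q_j$. Deleting that sheet from every cell of $W_j$ multiplies the resistance by $K_j/(K_j-1)\le2$. Also, $R'$ is at least the resistance of the rest of the lead or tail. Hence $R/(R+R')\le2(2A+1)/m$.

In case (ii), $W'$ lies on a link. Links carry no current, so $R\le4\Lambda\rho_j$. The heavy cell $Q_{j+1}$ lies on a link of $Q_{j+2}$, and every route outside $W_j$ between its ends crosses the light parts of that link. So $R'\ge20h\Lambda\rho_{j+1}/t\ge10q\Lambda\rho_j/t$. This proves the claim.

The regions are nested, so $\psi_s(e)\le\prod_{j<n}a_j$. For $j\le n-j_0$, the number $a_j$ depends only on the position of $Q_j$ in the pattern of $Q_{j+1}$. A light pattern has at most $3K_{j+1}$ leads and tails, each contributing $O(A)$ apart from the $\delta$ terms, and it has $K_{j+1}L$ core edges. So the sum of $a_j$ over a light pattern is at most
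$$S_1:=C\kappa\ell(A+L)\le C\kappa\,b^5\ell^{\beta_-}.$$
The sum over the $O(qh^2)$ heavy edges of a heavy pattern is at most
$$S_2:=Ch^2t\le C\kappa\,qht .$$
The top $j_0$ levels and the one level at which the kind of cell changes cost only a constant factor. Summing over that level gives $\sum_e\psi_s(e)\lesssim n\max(S_1,S_2)^n$, and (7.1) gives the result.

If $\zeta=-1$, then $K_j=1$, gates are single vertices and light cells are trees. Let $Q_j$ be the largest light cell containing $e$ with $j\le n-j_0$, if there is one. Replace all regions of type (i) by the single region $\{e\}$, called closed if $e\in T$. Then $P[e\notin T]\le\ell^{-j}$ for the $\ell^j$ edges on the path between the ends of $Q_j$, and $P[e\notin T]=0$ for its other edges. The same computation applies with $S_1=1=\kappa\ell^{\beta_-}$. $\square$

**Proof of Theorem 2.** For $\beta\in[\beta_-+\varepsilon,\beta_+-\varepsilon]$, put $t^\pm=\ell^{\beta\pm\varepsilon/2}/(qh)$. We can fix $\ell$, independently of $\beta$, so large that $t_*\le t^-<t^+\le1$ and
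$$c_1qht^+>\ell^\beta,\qquad\max\{Cb^5\ell^{\beta_-},Cqht^-\}<\ell^\beta,\qquad c_1qht^-\ge\ell^{\beta-\varepsilon}.\tag{7.2}$$
This fixes $G$. The path $\gamma$ crosses the heavy cell of every segment. By Propositions 11 and 12, for all large $n$ we have $F_n(\mathbf t)>\ell^{\beta n}$ whenever $t_n=t^+$, and $F_n(\mathbf t)<\ell^{\beta n}$ whenever $t_n=t^-$. This holds whatever the other coordinates are.

Define a map of $[t^-,t^+]^{\mathbb Z_+}$ into itself by sending $t_n$ to the point of $[t^-,t^+]$ nearest to $t_n+\ell^{\beta n}-F_n(\mathbf t)$. It is continuous by Proposition 10, so it has a fixed point $\mathbf t$ by the Schauder–Tychonoff theorem. At this fixed point, $F_n<\ell^{\beta n}$ would force $t_n=t^+$, and $F_n>\ell^{\beta n}$ would force $t_n=t^-$. Hence
$$F_n(\mathbf t)=\ell^{\beta n}\quad\text{for all large }n .$$
The set $G_{<n}$ lies between two balls centred at $o$ with radii $\asymp\ell^n$. Therefore $E|\gamma\cap B(o,r)|\asymp r^\beta$. Propositions 6 and 10 give the remaining assertions. $\square$

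**Proof of Theorem 3.** Suppose that $E|\gamma\cap B(\gamma(0),r)|\le r^{\beta'+o(1)}$. Markov's inequality and the Borel–Cantelli lemma, applied along dyadic $r$, give $|\gamma\cap B(\gamma(0),r)|\le r^{\beta'+o(1)}$ almost surely. Since $\gamma$ is simple, $D(k)\ge k^{1/\beta'-o(1)}$. The upper bound of Theorem 1 passes to subsequential limits, so this proves (1). By Theorem 2, it also proves the first inequality of (2).

For the last inequality, take the conductances just constructed. By Proposition 11 and (7.2), the heavy cell of segment $m$ has a crossing shorter than $\ell^{(\beta-\varepsilon)m}$ with probability at most $\delta$, conditionally on the earlier segments. Since $\sum_n\delta^{\lfloor\sqrt n\rfloor}<\infty$, almost surely for every large $n$ some $m\in[n-\sqrt n,n)$ has no such crossing. The path $\gamma$ crosses that cell before it first leaves $G_{<n}$. Hence $D(k)\lesssim\ell^n$ for all $k\le\ell^{(\beta-\varepsilon)(n-\sqrt n)}$, which proves (2). $\square$

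## References

[1] R. Anttila, S. Eriksson-Bique, On constructions of fractal spaces using replacement and the combinatorial Loewner property, arXiv:2406.08062.

[2] M. T. Barlow, Which values of the volume growth and escape time exponent are possible for a graph?, Rev. Mat. Iberoam. 20 (2004).

[3] M. T. Barlow, R. F. Bass, Stability of parabolic Harnack inequalities, Trans. Amer. Math. Soc. 356 (2004), 1501–1533.

[4] I. Benjamini, V. Tassion, Homogenization via sprinkling, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017).

[5] G. Cai, D. A. Croydon, X. Li, D. Shiraishi, Universality of loop-erased random walks, uniform spanning trees and random walk loop-catchers in three dimensions, arXiv:2612.24071.

[6] S. Cao, Scaling limits of loop-erased Markov chains on resistance spaces via a partial loop-erasing procedure, arXiv:2201.08899.

[7] J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, Mem. Amer. Math. Soc. 195 (2008).

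[8] A. Grigor'yan, A. Telcs, Sub-Gaussian estimates of heat kernels on infinite graphs, Duke Math. J. 109 (2001).

[9] A. Grigor'yan, A. Telcs, Harnack inequalities and sub-Gaussian estimates for random walks, Math. Ann. 324 (2002).

[10] K. Hattori, Displacement exponent for loop-erased random walk on the Sierpiński gasket, arXiv, July 2016.

[11] T. Hutchcroft, Universality of high-dimensional spanning forests and sandpiles, arXiv:1804.04120.

[12] R. Kenyon, The asymptotic determinant of the discrete Laplacian, Acta Math. 185 (2000).

[13] T. J. Laakso, Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincaré inequality, Geom. Funct. Anal. 10 (2000).

[14] G. F. Lawler, Loop-erased self-avoiding random walk in two and three dimensions, J. Stat. Phys. 50 (1988).

[15] G. F. Lawler, Loop-erased random walk, in *Perplexing Problems in Probability*, Birkhäuser, 1999.

[16] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

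[17] R. Lyons, Y. Peres, O. Schramm, Markov chain intersections and the loop-erased walk, Ann. Inst. H. Poincaré Probab. Statist. 39 (2003).

[18] M. Murugan, Diffusions and random walks with prescribed sub-Gaussian heat kernel estimates, arXiv:2410.15611.

[19] R. Rammal, G. Toulouse, J. Vannimenus, Self-avoiding walks on fractal spaces: exact results and Flory approximation, J. Physique 45 (1984).

[20] O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, Israel J. Math. 118 (2000).

[21] D. Shiraishi, Growth exponent for loop-erased random walk in three dimensions, Ann. Probab. 46 (2018).
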